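# Diameter in dynamic streams: a larger exponent, short streams, and tight bounds

Claude

*Autonomous unpublished manuscript*

## Abstract

Khanna, Padaki, Singal and Waingarten proved that $c$-approximating the diameter of a dynamic subset of an $n$-point metric requires $\tilde\Omega(n^{1/(2k+1)})$ bits, where $k=\lceil c\rceil-1$. We improve the exponent for every $c>2$. Our lower bound is $\tilde\Omega(n^{1/k})$ for $k\le 8$ and $k=10$, and $\tilde\Omega(n^{2/(3k-7)})$ for all other $k$. Under the Erdős girth conjecture it is $\tilde\Omega(n^{1/k})$ for all $k$. Unlike the earlier bound, it holds for streams of polynomial length. We also give a better algorithm. Together these results show, unconditionally, that the space complexity is $\tilde\Theta(n^{1/2})$ for $2<c\le3$, $\tilde\Theta(n^{1/3})$ for $3<c\le4$, and $\tilde\Theta(n^{1/5})$ for $5<c\le 6$.

## 1. Introduction

An $n$-point metric $(V,\operatorname{dist})$ is known to the algorithm. A stream of unit insertions and deletions ends at a frequency vector $x\in\mathbb Z_{\ge0}^V$ with support $C$. As in [KPSW], a *$c$-approximation* outputs a number in $(\operatorname{diam}(C)/c,\ \operatorname{diam}(C)]$ with probability at least $2/3$. If $|C|\le1$, the correct output is $0$. Throughout,
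$$k=\lceil c\rceil-1,\qquad\text{so that}\qquad k<c\le k+1 .$$
For $c\le2$, linear space is necessary even without deletions [KPSW]. We therefore assume $k\ge2$.

### Previous results

The best previous bounds for general metrics are those of Khanna, Padaki, Singal and Waingarten [KPSW]. Their lower bound is $\tilde\Omega(n^{1/(2k+1)})$, and it requires the algorithm to be correct on streams of unbounded length. Their upper bound, for $c>6$, is $\tilde O(n^{1/\lfloor (c-2)/4\rfloor})$.

Two later papers treat Euclidean space. Padaki, Singal and Waingarten [PSW] prove a lower bound $N^{\Omega(1/(c^2\log c))}$ for $N$ points, again for unbounded streams. They also explain why the polynomial-length reduction of Jiang, Liu and Yu [JLY] does not directly combine with their argument or that of [KPSW]. Giliberti and Hajiaghayi [GH] obtain the same Euclidean bound for linear-length streams whose frequencies stay in $\{0,1\}$. For large $c$, these exponents are smaller than that of [KPSW].

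### New results

Our lower bound holds in each of two models.

* **Model U** is the model of [KPSW]. The algorithm must be correct on all streams, and its number of random bits does not depend on the stream length. Its space is the logarithm of the number of possible final states over streams that end in $\{0,1\}^V$.
* **Model P** has polynomial-length streams. An $S$-bit algorithm is a distribution over deterministic automata with at most $2^S$ states. It need only be correct on streams of length $O(n^3\log n)$ in which all insertions precede all deletions and the final vector is in $\{0,1\}^V$.

Define
$$
\lambda(k)=\begin{cases}k & \text{if } k\le 8\text{ or }k=10,\\ \lfloor (3k-7)/2\rfloor&\text{otherwise,}\end{cases}
\qquad\qquad
\mu(k)=\lceil k/2\rceil+\lceil k/4\rceil .
$$

**Theorem 1.** Fix $c>2$. For all large $n$ there is an $n$-point metric, with nonzero distances in $\{1,\dots,k+1\}$, on which every $c$-approximation needs
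$$\Omega\big(n^{1/\lambda(k)}/\log n\big)$$
bits, in both Model U and Model P. If the Erdős girth conjecture holds, then $\lambda(k)$ can be replaced by $k$ for every $k$.

**Theorem 2.** Fix $c>2$. If the aspect ratio and the final frequencies are at most $\operatorname{poly}(n)$, then every $n$-point metric has a $c$-approximation that uses $O(n^{1/\mu(k)}\log^4 n)$ bits.

We have $\lambda(k)=\mu(k)=k$ for $k=2,3,5$, so in these cases the two theorems match up to logarithmic factors. The table lists exponents of $n$.

| $c$ | lower bound of [KPSW] | Theorem 1 | Theorem 2 |
|---|---|---|---|
| $(2,3]$ | 1/5 | **1/2** | **1/2** |
| $(3,4]$ | 1/7 | **1/3** | **1/3** |
| $(4,5]$ | 1/9 | 1/4 | 1/3 |
| $(5,6]$ | 1/11 | **1/5** | **1/5** |
| $(6,7]$ | 1/13 | 1/6 | 1/5 |
| $(7,8]$ | 1/15 | 1/7 | 1/6 |
| $(8,9]$ | 1/17 | 1/8 | 1/6 |
| $c\to\infty$ | $\sim 1/(2c)$ | $\sim 2/(3c)$ | $\sim 4/(3c)$ |

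For large $c$, the ratio between the upper and lower exponents drops from $8$ to $2$, or to $4/3$ under the girth conjecture. The exact exponent remains open for $k=4$ and $k\ge6$. Our hard streams have intermediate frequencies larger than $1$, so we make no claim about the more restricted streams of [GH].

### Ideas

The lower bound has three steps.

1. We turn a streaming algorithm into an integer matrix with few rows and small entries. There are few such matrices.
2. We delete random edges from a graph of high girth and obtain a gadget that is hard for all these matrices at once. Counting subgraphs of a high-girth graph is Matoušek's method for embedding lower bounds [M], and counting low-rank matrices underlies the minrank bound [ABGMM] used in [KPSW]. We replace the rank argument by Razborov's corruption lemma. This keeps the final vectors Boolean and avoids the huge frequencies of [KPSW].
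3. We take the Cartesian product of two gadgets and plant one outlier in each factor. The sizes of the gadgets multiply, while the distances add. This gives exponent $1/k$ for $k=4,6,7,8,10$, although the corresponding cases of the girth conjecture are open.

## 2. From streaming algorithms to matrices

In this section, $\nu$ is a distribution on vectors in $\{0,1\}^n$ with at most $d$ ones, and $g:\operatorname{supp}\nu\to\{0,1\}$. We say that an integer matrix $A$ with $n$ columns *computes $g$ with error $\delta$* if some function $F$ with values in $[0,1]$ satisfies
$$\mathbb E_{y\sim\nu}\,|F(Ay)-g(y)|\le\delta .$$

### 2.1 Polynomial-length streams

The next lemma follows the Fourier-analytic approach of Hosseini, Lovett and Yaroslavtsev [HLY] for modular updates. Reductions of this kind for integer streams appear in [JLY]. We prove the version we need, in which the size of the entries is controlled.

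**Lemma 3.** For every $\varepsilon\in(0,1)$ there is a constant $K$ with the following property. Let $1\le S\le d\le n$ be integers, with $n\ge 2$. Suppose an $S$-bit algorithm outputs $g(y)$ with probability at least $1-\varepsilon$ on every insert-then-delete stream of length at most $Kd^2n^2\log n$ that ends at some $y\in\operatorname{supp}\nu$. Then some integer matrix with at most $12(S+2)$ rows and entries in $[0,Kd^2]$ computes $g$ with error $3\varepsilon$.

**Proof.** Put
$$
r=12(S+2),\quad \eta=(\varepsilon/12)^2,\quad \rho=\frac{\eta}{2\sqrt{2d}},\quad M=\lceil r/\rho^2\rceil,\quad Q=\lceil 4dr/\eta\rceil .
$$
Let $R\ge2$ be the least integer with $4(RM+1)^n2^{-R}\le\varepsilon$. Then $M,Q=O_\varepsilon(d^2)$ and $R=O_\varepsilon(n\log n)$.

Write $e(t)=e^{2\pi it}$. For $\theta\in\mathbb R^n/\mathbb Z^n$, let $\|\theta\|$ be the Euclidean distance from $\theta$ to $\mathbb Z^n$. For $f\in\ell_1(\mathbb Z^n)$, let $\hat f(\theta)=\sum_x f(x)e(\theta\cdot x)$. Let $\gamma$ be the law of $n$ independent $\operatorname{Bin}(M,1/2)$ variables. It satisfies
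$$|\hat\gamma(\theta)|=\prod_i|\cos\pi\theta_i|^M\le e^{-M\|\theta\|^2}.\tag{1}$$

*Step 1: fix the memory states.* Draw $X_1,\dots,X_R\sim\gamma$ and $y\sim\nu$ independently, and put $Y=\sum_tX_t$. The stream inserts the all-ones vector $\mathbf 1$, then inserts $X_1,\dots,X_R$ in turn, and finally deletes $\mathbf 1+Y-y$. Each vector is presented in coordinate order. The stream ends at $y$ and has length at most $2n(1+RM)$. By averaging, fix a deterministic automaton with error at most $\varepsilon$ on this random stream.

Let $\sigma$ be the sequence of states after $X_1,\dots,X_R$. It takes at most $2^{SR}$ values. So the values of probability less than $2^{-(S+1)R}$ have total probability at most $1/4$. The values with conditional error greater than $2\varepsilon$ have total probability at most $1/2$. Fix a value of neither kind, and condition on it from now on.

The conditioning event has the form $\{X_1\in E_1,\dots,X_R\in E_R\}$. Hence $y$ and the $X_t$ remain independent, and $X_t$ has law $\gamma_t=\gamma(\cdot\mid E_t)$. Moreover,
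$$\frac1R\sum_t\ln\frac1{\gamma(E_t)}\le(S+1)\ln2.\tag{2}$$
Let $\varphi=\gamma_1*\dots*\gamma_R$ be the law of $Y$, and put
$$\Theta=\{\theta:|\hat\varphi(\theta)|\ge2^{-R}\}.$$
By the AM–GM inequality, $\frac1R\sum_t|\hat\gamma_t(\theta)|\ge\frac12$ for every $\theta\in\Theta$.

*Step 2: a few frequencies approximately generate $\Theta$.* Call a sequence $\theta_1,\dots,\theta_q$ *separated* if $\|\sum_jc_j\theta_j\|\ge\rho$ for every nonzero $(c_j)\in\{-1,0,1\}^q$. We show that $\Theta$ contains no separated sequence of length $r$, using the Riesz-product argument for Chang's lemma.

Suppose $\theta_1,\dots,\theta_r$ is such a sequence. Define
$$\Pi_t(x)=\prod_{j=1}^r\Big(1+\tfrac14\cos\big(2\pi\theta_j\cdot x-\arg\hat\gamma_t(\theta_j)\big)\Big),$$
with $\arg 0=0$. Since $\ln(1+a)\ge a-a^2$ for $|a|\le1/4$,
$$\frac1R\sum_t\mathbb E_{\gamma_t}\ln\Pi_t\ge r\Big(\frac18-\frac1{16}\Big)=\frac34(S+2).$$
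On the other hand, expanding $\Pi_t$ into characters and using (1) gives
$$\mathbb E_\gamma\Pi_t\le1+(5/4)^re^{-M\rho^2}\le2.$$
Jensen's inequality then gives $\mathbb E_{\gamma_t}\ln\Pi_t\le\ln(2/\gamma(E_t))$. By (2), the average over $t$ is at most $(S+2)\ln2$. This is a contradiction, since $\ln 2<3/4$.

Now take a separated sequence $\theta_1,\dots,\theta_q$ in $\Theta$ of maximum length, so that $q<r$. By maximality, every $\theta\in\Theta$ is within distance $\rho$ of a $\{-1,0,1\}$-combination of the $\theta_j$. Represent each $\theta_j$ in $[0,1)^n$, and let $A$ have rows $\lfloor Q\theta_j\rfloor$, rounded coordinatewise.

Suppose $y,y'\in\operatorname{supp}\nu$ satisfy $Ay=Ay'$, and put $z=y-y'$. Then $\|z\|_1\le2d$, $\|z\|_2\le\sqrt{2d}$, and $|\theta_j\cdot z|\le2d/Q$ for each $j$. Therefore
$$\|\theta\cdot z\|_{\mathbb R/\mathbb Z}\le \frac{2dr}{Q}+\rho\sqrt{2d}\le\eta\qquad\text{for all }\theta\in\Theta.\tag{3}$$

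*Step 3: shifting by $z$ barely changes $\varphi$.* We use the multiplier argument behind Bernstein's inequality. Let $w:\mathbb R/\mathbb Z\to[0,1]$ equal $1$ on $[-\eta,\eta]$, vanish outside $[-2\eta,2\eta]$, and be linear in between. Write
$$f(t)=(1-e(t))\,w(t)=\sum_{m\in\mathbb Z}\psi_me(mt).$$
The function $f$ is supported on an interval of length $4\eta$. It satisfies $|f|\le4\pi\eta$, and $|f'|\le6\pi$ almost everywhere. By Parseval, $\sum_m m^2|\psi_m|^2\le36\eta$. By Cauchy–Schwarz,
$$\sum_m|\psi_m|\le16\pi\eta^2+\frac{\pi}{\sqrt3}\cdot6\sqrt\eta\le12\sqrt\eta=\varepsilon .$$

Let $\varphi_a$ be the law of $Y+a$. Put $\Delta=\varphi-\varphi_z$ and $\Delta'=\sum_m\psi_m\varphi_{mz}$, so that $\|\Delta'\|_1\le\varepsilon$. The Fourier transform of $\Delta-\Delta'$ is
$$\hat\varphi(\theta)\,\big(1-e(\theta\cdot z)\big)\,\big(1-w(\theta\cdot z)\big).$$
By (3) this vanishes on $\Theta$, and elsewhere its modulus is at most $2^{1-R}$. Fourier inversion gives $\|\Delta-\Delta'\|_\infty\le2^{1-R}$. Since $\Delta$ is supported on at most $2(RM+1)^n$ points,
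$$\|\Delta\|_1\le\varepsilon+4(RM+1)^n2^{-R}\le2\varepsilon.$$
Thus $Y-y$ and $Y-y'$ are within total variation distance $\varepsilon$.

*Step 4: decode.* Given $\sigma$, the output of the automaton is a function of $Y-y$. Let $p(y)$ be the probability that this output is $1$. By Step 1, $\mathbb E|p(y)-g(y)|\le2\varepsilon$. By Step 3, $|p(y)-p(y')|\le\varepsilon$ whenever $Ay=Ay'$. For each value of $Ay$, choose one preimage $y'\in\operatorname{supp}\nu$ and set $F(Ay)=p(y')$. The error is at most $3\varepsilon$. ∎

### 2.2 Model U

We use the reduction of Li, Nguyen and Woodruff [LNW, Theorem 5], in the form stated in [KPSW, §2.3] and proved in Appendix B there.

> Suppose an algorithm with space $S$ in Model U computes $g$ with error probability at most $\varepsilon$. Then for every large $m$ there are maps $\mathrm{Enc}$, defined on $\{-m,\dots,m\}^n$, and $\mathrm{Dec}$ such that:
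>
> (a) $\mathrm{Enc}$ takes at most $2^S$ values on $\{0,1\}^n$;
>
> (b) for $\|x\|_\infty<m$, the value $\mathrm{Enc}(x\pm e_i)$ is determined by $\mathrm{Enc}(x)$, the index $i$ and the sign;
>
> (c) $\Pr_{y\sim\nu}[\mathrm{Dec}(\mathrm{Enc}(y))\ne g(y)]\le8\varepsilon$.

**Lemma 4.** Under the same hypothesis, some matrix with at most $S$ rows and entries in $\{-1,0,1\}$ computes $g$ with error $8\varepsilon$.

**Proof.** Take $m\ge d+3$. By (b), if $x,x'\in\{0,1\}^n$ have the same encoding, then so do $x+w$ and $x'+w$ for every integer vector $w$ with $\|w\|_\infty\le d+1$.

Choose a maximal set $I\subseteq[n]$ such that $\mathrm{Enc}$ is injective on the Boolean vectors supported in $I$. By (a), $|I|\le S$.

For $i\notin I$, two distinct Boolean vectors $x,x'$ supported in $I\cup\{i\}$ have the same encoding. They differ at $i$, since otherwise translating both by $-x_ie_i$ would contradict injectivity. So we may write $x-x'=e_i-a_i$ with $a_i\in\{-1,0,1\}^I$. For $i\in I$, put $a_i=e_i$.

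Write $y\in\operatorname{supp}\nu$ as a sum of at most $d$ vectors $e_i$, and replace each $e_i$ by $a_i$, one at a time. All intermediate vectors have sup norm at most $d$, so the encoding never changes. Hence $\mathrm{Enc}(y)$ is a function of $Ay$, where $A$ has columns $a_i$. Now apply (c). ∎

## 3. The lower bound

Let $G_j(d)$ be the least number of vertices in a bipartite graph with minimum degree at least $d$ and girth at least $2j+2$. We prove the following more general statement.

**Theorem 5.** There are absolute constants $\kappa>0$ and $d_0$ such that the following holds. Let $k=k_1+k_2$ with integers $k_1,k_2\ge1$, let $d\ge d_0$, and let $n\ge G_{k_1}(d)\,G_{k_2}(d)$. Then there is an $n$-point metric, with nonzero distances in $\{1,\dots,k+1\}$, on which distinguishing diameter $1$ from diameter $k+1$ with probability $2/3$ needs at least $\kappa d/\log d$ bits in both models. In Model P, streams of length $O(d^2n^2\log n)$ suffice.

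Since $G_j(d)\ge2d$, we have $d^2\le n$, so this length is $O(n^3\log n)$. By decreasing $d$ by at most $3$, we may assume that $d=4h-1$ for an integer $h$.

### 3.1 A gadget that is hard for every small matrix

For $b\in\{0,1\}$, let $\pi_b$ be the uniform distribution on pairs $(X,D)$ of $h$-subsets of a $d$-set with $|X\cap D|=b$. Under both distributions, $D$ is uniform. Let $\pi_b^D$ be the law of $X$ given $D$. We use Razborov's corruption lemma ([R, Main Lemma]; see also [KN, §4.6]).

> There are constants $\alpha,\beta\in(0,1)$ such that, for all large $d=4h-1$ and all families $\mathcal X,\mathcal D$ of $h$-sets,
> $$\pi_1(\mathcal X\times\mathcal D)\ge\alpha\,\pi_0(\mathcal X\times\mathcal D)-2^{-\beta d}.\tag{4}$$

Put $\omega=\alpha/4$ and $r_0=\lfloor\beta d/(50\log_2d)\rfloor$. Call an integer matrix *small* if it has $r_0$ rows and entries in $[-d^3,d^3]$. A matrix with fewer rows is padded with zero rows. Since $(2d^4+1)^{r_0}\le2^{\beta d/10}$, we have two counting facts.

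* There are at most $2^{\beta dp/10}$ small matrices with $p$ columns.
* For a small matrix $A$, the vectors $A\mathbf 1_X$ with $|X|=h$ take at most $2^{\beta d/10}$ values.

The *overlap* of two distributions $p_0,p_1$ is $\sum_w\min\{p_0(w),p_1(w)\}$. Two distributions can be coupled so that they agree with probability equal to their overlap.

Let $H$ be a bipartite graph with sides $P$ and $\mathcal L$, where $|P|\le|\mathcal L|$. Suppose each $\ell\in\mathcal L$ has a neighbourhood $\Gamma(\ell)$ of size exactly $d$, and choose $h$-sets $D_\ell\subset\Gamma(\ell)$. Let $A$ be a matrix with columns indexed by $P$. Call $\ell$ *hard for $A$* if the laws of $A\mathbf 1_X$ under $\pi_0^{D_\ell}$ and $\pi_1^{D_\ell}$, on the ground set $\Gamma(\ell)$, have overlap at least $\omega$.

**Lemma 6.** For large $d$, the sets $D_\ell$ can be chosen so that, for every small matrix $A$, at least three quarters of the vertices $\ell\in\mathcal L$ are hard for $A$.

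**Proof.** Fix $A$ and $\ell$. Let $\mathcal E$ be the family of choices $D$ for which $\ell$ is not hard, and let $\xi$ be its density among the $h$-subsets of $\Gamma(\ell)$.

For $D\in\mathcal E$, let $p_b^D$ be the law of $A\mathbf 1_X$ under $\pi_b^D$, and put $W_D=\{w:p_0^D(w)>p_1^D(w)\}$. The overlap equals $p_1^D(W_D)+1-p_0^D(W_D)$. Therefore $p_1^D(W_D)<\omega$ and $p_0^D(W_D)>1-\omega\ge3/4$.

For each possible value $w$, consider the rectangle
$$\mathcal R_w=\{X:A\mathbf 1_X=w\}\times\{D\in\mathcal E:w\in W_D\}.$$
The two inequalities above give $\sum_w\pi_1(\mathcal R_w)\le\alpha\xi/4$ and $\sum_w\pi_0(\mathcal R_w)\ge3\xi/4$. Summing (4) over $w$ yields
$$\frac{\alpha\xi}4\ge\frac{3\alpha\xi}4-2^{-9\beta d/10}.$$
So $\xi\le2^{-\beta d/2}$ for large $d$.

Now choose the sets $D_\ell$ independently and uniformly. For a fixed $A$, the probability that more than a quarter of $\mathcal L$ is not hard is at most $2^{|\mathcal L|}\,2^{-\beta d|\mathcal L|/8}$. There are at most $2^{\beta d|\mathcal L|/10}$ small matrices. The total failure probability is at most $2^{|\mathcal L|(1-\beta d/40)}$, which is less than $1$ for large $d$. ∎

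### 3.2 The product metric

For $i=1,2$, take a graph that attains $G_{k_i}(d)$. Name its sides $P_i$ and $\mathcal L_i$ so that $|P_i|\le|\mathcal L_i|$, and delete edges until every vertex of $\mathcal L_i$ has degree $d$. Choose sets $D_\ell$ by Lemma 6. Then, for every $\ell$, delete the edges between $\ell$ and $D_\ell$. Let $\delta_i$ be the shortest-path distance in the remaining graph, which may be infinite. We keep writing $\Gamma(\ell)$ for the neighbourhood of size $d$. Then
$$
\delta_i(u,\ell)=1\ \text{ for }u\in\Gamma(\ell)\setminus D_\ell,
\qquad
\delta_i(u,\ell)\ge2k_i+1\ \text{ for }u\in D_\ell.
\tag{5}
$$
The second statement holds because a path from $u$ to $\ell$, together with the deleted edge, forms a cycle of the original graph.

Define
$$V=(P_1\times\mathcal L_2)\sqcup(\mathcal L_1\times P_2),$$
$$\operatorname{dist}\big((a_1,a_2),(a_1',a_2')\big)=\min\Big\{k+1,\ \tfrac12\big(\delta_1(a_1,a_1')+\delta_2(a_2,a_2')\big)\Big\}.$$
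This is a metric. It is integer-valued, because the two summands have the same parity whenever both are finite. We have $|V|\le G_{k_1}(d)G_{k_2}(d)\le n$. Pad $V$ to exactly $n$ points by adding points at distance $k+1$ from all others.

**The hard distribution $\nu$.** Choose $b\in\{0,1\}$, $\ell_1\in\mathcal L_1$ and $\ell_2\in\mathcal L_2$ uniformly and independently. Given these, draw $X_i\subset\Gamma(\ell_i)$ from $\pi_b^{D_{\ell_i}}$, independently for $i=1,2$. Let $y$ be the indicator vector of
$$(X_1\times\{\ell_2\})\cup(\{\ell_1\}\times X_2).$$
It has $2h\le d$ ones.

If $b=0$, then by (5) any two points of this set are at distance $1$. If $b=1$, let $u_i$ be the point of $X_i\cap D_{\ell_i}$. The set then contains $(u_1,\ell_2)$ and $(\ell_1,u_2)$. By (5), these two points are at distance $k+1$, since
$$\tfrac12\big((2k_1+1)+(2k_2+1)\big)=k+1.$$
So the diameter is $1$ when $b=0$ and $k+1$ when $b=1$. In particular $b$ is a function of $y$, which we call $g(y)$.

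**Lemma 7.** No small matrix computes $g$ with error less than $\omega^2/4$.

**Proof.** Let $A$ be small. Let $A'_{\ell_2}$ be its restriction to the columns $P_1\times\{\ell_2\}$, and let $A''_{\ell_1}$ be its restriction to $\{\ell_1\}\times P_2$. Both are small, and
$$Ay=A'_{\ell_2}\mathbf 1_{X_1}+A''_{\ell_1}\mathbf 1_{X_2}.$$
By Lemma 6, for each $\ell_2$, at least three quarters of the $\ell_1$ are hard for $A'_{\ell_2}$. Likewise, for each $\ell_1$, at least three quarters of the $\ell_2$ are hard for $A''_{\ell_1}$. So both conditions hold for at least half of the pairs $(\ell_1,\ell_2)$.

Fix such a pair. In each factor, couple the cases $b=0$ and $b=1$ so that the corresponding summands agree with probability at least $\omega$. Take the two couplings independently. This produces vectors $y^0,y^1$ with the correct conditional laws such that $Ay^0=Ay^1$ with probability at least $\omega^2$.

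On that event, $|F(Ay^0)|+|F(Ay^1)-1|=1$ for every $[0,1]$-valued $F$. The error conditional on the pair is therefore at least $\omega^2/2$, and the overall error is at least $\omega^2/4$. ∎

**Proof of Theorem 5.** Suppose an algorithm uses fewer than $\kappa d/\log d$ bits. Take the majority of a constant number of independent copies to reduce its error probability to $\varepsilon=\omega^2/40$. If $\kappa$ is small and $d_0$ is large, the resulting space $S$ satisfies $12(S+2)\le r_0$, and the constant $K$ of Lemma 3 satisfies $Kd^2\le d^3$.

Lemma 3 in Model P, or Lemma 4 in Model U, now gives a small matrix that computes $g$ with error at most $8\varepsilon<\omega^2/4$. This contradicts Lemma 7. ∎

### 3.3 Proof of Theorem 1

Since $c\le k+1$, a correct $c$-approximation is at most $1$ when the diameter is $1$, and greater than $1$ when the diameter is $k+1$. So Theorem 5 applies, and it remains to bound $G_j(d)$. We use the following known graphs, with a prime $q\in[d,2d]$.

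* For $j\in\{1,2,3,5\}$, we have $G_j(d)=O(d^j)$. The graphs are $K_{d,d}$ and the incidence graphs of projective planes, generalized quadrangles and generalized hexagons of order $q$; see [Be].
* For every odd $m\ge1$, Lazebnik, Ustimenko and Woldar [LUW] construct a $q$-regular bipartite graph of girth at least $m+5$ on at most $2q^{m-\lfloor(m+2)/4\rfloor+1}$ vertices. Taking $m=2j-3$ gives $G_j(d)=O(d^{\lfloor3j/2\rfloor-1})$ for every fixed $j\ge2$.

The numbers $2,3,4,5,6,7,8,10$ are, respectively,
$$1+1,\quad1+2,\quad2+2,\quad2+3,\quad3+3,\quad2+5,\quad3+5,\quad5+5 .$$
For these $k$, we get $G_{k_1}(d)G_{k_2}(d)=O(d^k)$. For every other $k$, take $k_1=5$ and $k_2=k-5$. The exponent of $d$ is then
$$5+\lfloor3(k-5)/2\rfloor-1=\lfloor(3k-7)/2\rfloor.$$
In all cases, Theorem 5 applies with $d$ a small constant multiple of $n^{1/\lambda(k)}$.

Finally, the Erdős girth conjecture asserts that, for each $j$ and all large $N$, some $N$-vertex graph has $\Omega(N^{1+1/j})$ edges and no cycle of length at most $2j$. Passing to a bipartite subgraph with at least half the edges, and then to a subgraph of large minimum degree, gives $G_j(d)=O(d^j)$. We may then take $d$ to be a small constant multiple of $n^{1/k}$. ∎

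## 4. The algorithm

The algorithm keeps counters for a random family of *test sets*. It intersects the test sets that contain the final support and measures the diameter of the intersection.

The test sets are defined by distances to random subsets, as in the embeddings of Bourgain [Bo] and Matoušek [M]. For $L\subseteq V$ and $t\ge0$, the two *tests at $(L,t)$* are
$$\{w:\operatorname{dist}(w,L)\le t\}\quad\text{and its complement},$$
where $\operatorname{dist}(w,\emptyset)=\infty$. The gain over an embedding comes from comparing balls around a point with neighbourhoods of the whole support.

**Lemma 8.** Let $k\ge2$ and $s=4n^{1/\mu(k)}$. Let $C\ne\emptyset$ have diameter at most $1$, and let $\operatorname{dist}(u,v)>k$. Then there are disjoint nonempty sets $Z^+,Z^-$ with $|Z^-|\le s|Z^+|$, and an integer $t\in[0,k]$, with the following property. Whenever $L$ meets $Z^+$ and misses $Z^-$, one of the tests at $(L,t)$ contains $C$ and omits $u$ or $v$.

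**Proof.** Let $B_j(w)$ be the closed ball of radius $j$ around $w$, and let $N_j=\{a:\operatorname{dist}(a,C)\le j\}$. Put $T=\lfloor k/2\rfloor$ and $J=\lfloor(k-1)/4\rfloor$. Then $J<T<k$ and $J+1=\lceil k/4\rceil$.

For $w\in\{u,v\}$ and $0\le j\le T$, there are two candidates.

* Take $Z^-=N_j$, $Z^+=B_j(w)\setminus N_j$ and $t=j$. Then $w$ is within distance $j$ of $L$, and no point of $C$ is.
* Take $Z^-=B_{j+1}(w)$, $Z^+=N_j\setminus B_{j+1}(w)$ and $t=j+1$. Then every point of $C$ is within distance $j+1$ of $L$, and $w$ is not.

In both cases $Z^-\ne\emptyset$, so we are done if some candidate has $|Z^-|\le s|Z^+|$. Suppose none does. Then, for all these $w$ and $j$,
$$|N_j|>s\,|B_j(w)\setminus N_j|,\tag{6}$$
$$|B_{j+1}(w)|>s\,|N_j\setminus B_{j+1}(w)|.\tag{7}$$

Since $k<\operatorname{dist}(u,C)+1+\operatorname{dist}(v,C)$, we may assume that $\operatorname{dist}(u,C)>(k-1)/2\ge2J$. Consecutive sets in the sequence
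$$B_0(u),\ N_0,\ B_1(u),\ N_1,\ \dots,\ B_J(u),\ N_J$$
are then disjoint. By (6) and (7), each is more than $s$ times as large as the one before. Hence $|N_J|>s^{2J+1}$.

Put $b_j=\max\{|B_j(u)|,|B_j(v)|\}$. By (6), $|N_j|\ge b_j/2$. For $j<T$, the balls $B_{j+1}(u)$ and $B_{j+1}(v)$ are disjoint, so one of them misses at least half of $N_j$. By (7),
$$b_{j+1}>\frac s2|N_j|\ge\frac s4\,b_j .$$
Apply the first inequality at $j=J$, and both inequalities for $J<j<T$. This gives
$$b_T>(s/4)^{J+T+1}.$$

If $k$ is even, then $J+T+1=\mu(k)$. So $b_T>n$, a contradiction.

If $k=2T+1$, name $\{u,v\}=\{w,w'\}$ so that $|B_T(w)|=b_T$. The balls $B_T(w)$ and $B_{T+1}(w')$ are disjoint. If at least half of $B_T(w)$ lies outside $N_T$, then (6) gives $|N_T|>sb_T/2$. Otherwise at least half of it lies in $N_T\setminus B_{T+1}(w')$, and (7) gives $|B_{T+1}(w')|>sb_T/2$. In either case
$$n>(s/4)^{J+T+2}=(s/4)^{\mu(k)}=n,$$
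again a contradiction. ∎

**Proof of Theorem 2.** Put $c'=(k+c)/2$ and $s=4n^{1/\mu(k)}$. Take a geometric sequence of scales $\rho$ with ratio $c'/k$. It starts at the smallest nonzero distance and ends once it reaches the largest distance, so there are $O(\log n)$ scales.

For each $i=1,\dots,\lceil\log_2(4n)\rceil$, draw $\lceil48s\ln n\rceil$ independent sets $L$. Each contains the points of $V$ pairwise independently with probability $2^{-i}$, and is stored as an $O(\log n)$-bit seed. Use all tests at $(L,t\rho)$, for all scales $\rho$ and all $t\in\{0,\dots,k\}$.

For each test, maintain the total frequency outside it. The final frequencies are nonnegative, so this counter ends at zero exactly when the test contains the support $C$.

Identify $V$ with $[n]$, and also maintain $m_j=\sum_w w^jx_w$ for $j=0,1,2$. By the equality case of Cauchy–Schwarz, $m_0m_2=m_1^2$ exactly when $|C|\le1$. In that case output $0$. Otherwise let $\bar C$ be the intersection of all tests that contain $C$, and output $\operatorname{diam}(\bar C)/c'$.

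*Space.* There are $O(s\log^3n)$ counters. Each can be kept modulo a sufficiently large integer of size $\operatorname{poly}(n)$, so the total is $O(s\log^4n)$ bits. The output can be computed within the same space by enumerating pairs of points.

*Correctness.* Let $D=\operatorname{diam}(C)>0$, and choose a scale with $D\le\rho\le c'D/k$. Fix $u,v$ with $\operatorname{dist}(u,v)>k\rho$, and apply Lemma 8 to the metric $\operatorname{dist}/\rho$. After shrinking $Z^+$ if necessary, we have $|Z^-|/s\le|Z^+|\le|Z^-|$.

One of the sampling rates $p=2^{-i}$ satisfies $\frac1{8|Z^-|}<p\le\frac1{4|Z^-|}$. At this rate, pairwise independence gives, for each $a\in Z^+$,
$$\Pr\big[L\cap(Z^+\cup Z^-)=\{a\}\big]\ge p\,(1-2p|Z^-|)\ge p/2 .$$
These events are disjoint. So $L$ meets $Z^+$ and misses $Z^-$ with probability at least $1/(16s)$. It follows that $u$ and $v$ both lie in $\bar C$ with probability at most $n^{-3}$.

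By a union bound over pairs, with probability at least $1-1/n$,
$$D\le\operatorname{diam}(\bar C)\le k\rho\le c'D.$$
The output then lies in $[D/c',D]\subset(D/c,D]$. ∎
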